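\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\setenumerate[1]{label=(\roman*),leftmargin=*}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Hardness of ex post efficiency for the uniform assignment\\
and for two agent types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random assignment is ex post efficient if some lottery over Pareto optimal
assignments induces it. Aziz, Mackenzie, Xia and Ye proved that testing this
property is NP-complete, and asked about two special cases: the uniform
assignment, and a constant number of agent types. We show that both are
NP-complete, even with single-peaked preferences, and that two types suffice
in the second case. For the uniform assignment under general preferences we
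also prove an arbitrarily large constant gap. For every $\varepsilon>0$, it is
NP-hard to tell whether it is ex post efficient or every lottery inducing it
has a Pareto optimal outcome with probability below $\varepsilon$. If there
are $k$ types and agents of the same type are treated equally, a linear
program of size $n^{O(k)}$ decides the problem, and the order of the exponent
is optimal under the Exponential Time Hypothesis. Lastly, testing robust ex
post efficiency is coNP-complete, and coW[1]-hard in the number of types.
\end{abstract}

\begin{keyword}
Random assignment \sep Pareto optimality \sep hardness of approximation\\
\emph{JEL}: C63, C78, and D61
\end{keyword}

\maketitle

The simplest fair way to allocate $n$ objects to $n$ agents is to give every
agent every object with probability $1/n$. These probabilities can be produced
by many different lotteries over deterministic assignments, and the choice of
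lottery matters. One lottery may usually leave some agents wishing to trade,
while another never does. A random assignment that can be produced by a lottery
of the second kind is called \emph{ex post efficient}. It is natural to ask
whether a planner can recognize such assignments and, failing that, whether
she can make a Pareto optimal outcome approximately as likely as possible.

The stronger property of stochastic dominance efficiency reduces to an
acyclicity test~\cite{BM}. For ex post efficiency, the best hardness result we
know of is the main theorem of Aziz, Mackenzie, Xia and Ye~\cite{AMXY}, which
says that the general problem is NP-complete. Their reduction uses a specially
designed sparse matrix and a number of distinct preference orders (agent
\emph{types}) that grows with the instance. They left four questions open: the
complexity for the uniform assignment, the complexity for a constant number of
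types, the complexity of \emph{robust} ex post efficiency (every inducing
lottery uses only Pareto optimal assignments), and whether the last problem is
fixed-parameter tractable in the number of types.

Several neighbouring problems have been studied. Saban and
Sethuraman~\cite{SS} showed that it is NP-complete to decide whether an agent
gets a given object in some Pareto optimal assignment. Demeulemeester et
al.~\cite{DGHL} study lotteries whose worst outcome matches many agents. Aziz,
Bir\'o, Cs\'aji and Pourmiri~\cite{ABCP} prove that testing ex post
\emph{stability} with ties is NP-complete, whereas its robust version is in P.
They also give an integer program that maximizes the probability of a stable
outcome. Li, He and Li~\cite{LHL} use graph colouring to prove NP-completeness
for envy-free decompositions. To our knowledge, the four questions above have
remained open. We answer all of them.

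\paragraph{Contributions}
Our main result, Theorem~\ref{th:gap}, strengthens the theorem of~\cite{AMXY}
in two ways at once. The matrix is fixed to be uniform, so that the input is
only a preference profile, and the hardness has an arbitrarily large constant
gap. Hence the best achievable probability of a Pareto optimal outcome cannot
be approximated within any constant factor unless $\mathrm{P}=\mathrm{NP}$.

We then determine the role of the number $k$ of types. For the uniform
assignment, an elementary reduction gives NP-completeness under single-peaked
preferences, and excludes time $n^{o(k)}$ under the Exponential Time
Hypothesis (ETH). We give a matching algorithm, which works whenever agents of
the same type have equal rows. Without that condition the problem is
NP-complete already for two types. Finally, we settle the two questions on
robust ex post efficiency. Table~\ref{tab:summary} lists the results.

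\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
Instances & Complexity of testing & Reference\\
\midrule
\multicolumn{3}{l}{\emph{Ex post efficiency}}\\
general & NP-complete & \cite{AMXY}\\
uniform & NP-hard with any constant gap & Theorem~\ref{th:gap}\\
uniform, single-peaked & NP-complete, W[1]-hard in $k$ & Theorem~\ref{th:sp}\\
$k$ types, equal treatment & LP of size $n^{O(k)}$ & Theorem~\ref{th:lp}\\
two types, single-peaked & NP-complete & Theorem~\ref{th:two}\\
\midrule
\multicolumn{3}{l}{\emph{Robust ex post efficiency}}\\
constant $k$ & in P & \cite{AMXY}\\
general & coNP-complete, coW[1]-hard in $k$ & Theorem~\ref{th:robust}\\
\bottomrule
\end{tabular}
\caption{Earlier and new results; $k$ is the number of agent types.}
\label{tab:summary}
\end{table}

\section{Preliminaries}

\paragraph{Assignment setting}
There is a set $N$ of $n$ agents and a set $O$ of $n$ objects. Each agent
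ranks all objects strictly, and we list rankings from best to worst. Agents
with the same ranking have the same \emph{type}. A \emph{top set} of a ranking
is the set of its $r$ best objects, for some $0\le r\le n$.

A profile is \emph{single-peaked} if the objects can be placed on a line so
that all top sets are intervals. This is the case whenever $O$ is split into a
\emph{left} sequence and a \emph{right} sequence and every ranking is an
interleaving of the two: lay out the sequences in opposite directions from a
common point.

A \emph{random assignment} is a rational bistochastic matrix $p$, with
$p(i)(o)$ the probability that agent $i$ holds object $o$. It is
\emph{uniform} if all entries are $1/n$, \emph{deterministic} if all are $0$
or $1$, and it satisfies \emph{equal treatment} if agents of the same type
have equal rows. A \emph{decomposition} of $p$ writes it as a convex
combination, with positive weights, of deterministic assignments. A
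deterministic assignment is \emph{consistent} with $p$ if it only uses pairs
$(i,o)$ with $p(i)(o)>0$.

A deterministic assignment is \emph{Pareto optimal} if no other one makes some
agent better off and no agent worse off. We call $p$ \emph{ex post efficient}
if some decomposition of $p$ uses only Pareto optimal assignments, and
\emph{robust ex post efficient} if every decomposition does.

\paragraph{Structure of efficient assignments}
A \emph{trading cycle} is a cyclic sequence of distinct agents, each of whom
prefers the next agent's object to her own. In a \emph{serial dictatorship},
the agents take their best remaining object one after another.

\begin{fact}[see \cite{AS,AMXY}]\label{fact:po}
For a deterministic assignment the following are equivalent: it is Pareto
optimal; it has no trading cycle; it is the outcome of a serial dictatorship.
\end{fact}

\begin{fact}[\cite{AMXY}]\label{fact:np}
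Testing ex post efficiency is in NP. A random assignment is robust ex post
efficient if and only if all deterministic assignments consistent with it are
Pareto optimal, so testing this is in coNP.
\end{fact}

We say that a profile has \emph{blocks} $O_1,\dots,O_m$ if these sets
partition $O$ and every agent ranks all of $O_j$ above all of $O_{j+1}$, for
each $j<m$.

\begin{lemma}\label{lem:blocks}
Suppose that in a deterministic assignment, for each block, all holders of
objects of that block rank the block in the same way. Then the assignment is
Pareto optimal.
\end{lemma}
\begin{proof}
The block index cannot increase along a trading cycle, so such a cycle stays
in one block. Each of its steps then goes strictly up one fixed order, which
is impossible.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $M$ occur in a decomposition of the uniform assignment into Pareto optimal
assignments. In any serial dictatorship with outcome $M$, and for every $r$,
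the $r$th agent takes her $r$th choice. Consequently, the sets of objects
taken just before and just after her turn are both top sets of her ranking.
\end{lemma}
\begin{proof}
The $r$th agent of a serial dictatorship takes an object of rank at most $r$.
So the sum of ranks in a Pareto optimal assignment is at most $n(n+1)/2$. The
expected sum under the uniform assignment is exactly $n(n+1)/2$, so all these
inequalities are tight for $M$. An agent takes her $r$th choice at turn $r$
only if the $r-1$ objects already taken are her best $r-1$.
\end{proof}

\paragraph{Sources of hardness}
A \emph{projection game} consists of a biregular bipartite graph with sides
$V$ and $U$, alphabets $\Sigma$ and $\Gamma$, and a map
$\pi_{vu}\colon\Sigma\to\Gamma$ for each edge $vu$. A labelling $\lambda$ maps
$V$ to $\Sigma$ and $U$ to $\Gamma$. It \emph{satisfies} $vu$ if
$\pi_{vu}(\lambda(v))=\lambda(u)$. The \emph{value} of the game is the largest
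fraction of edges satisfied by a labelling. In the $\rho$-fold \emph{product}
of a game, vertices, edges and labels are $\rho$-tuples and the maps act
coordinatewise.

\begin{fact}[{\cite[Proposition 15]{FHKS}}]\label{fact:col}
For some $\gamma>0$, it is NP-hard to distinguish $3$-colourable $5$-regular
graphs from $5$-regular graphs in which every $3$-colouring leaves at least a
$\gamma$ fraction of the edges monochromatic.
\end{fact}

\begin{fact}[\cite{Raz}]\label{fact:raz}
If a game has value at most $1-\gamma<1$, its $\rho$-fold product has value at
most $\theta^\rho$, where $\theta<1$ depends only on $\gamma$ and the alphabet
sizes.
\end{fact}

\textsc{Bin Packing} asks whether $h$ items with positive integer sizes fit
into $k$ bins of integer capacity $B$.

\begin{fact}\label{fact:bin}
With numbers written in unary, \textsc{Bin Packing} is NP-complete~\cite{GJ}
and W[1]-hard with parameter $k$~\cite{JKMS}. Under ETH, it cannot be solved
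in time $2^{o(h)}B^{o(k)}$~\cite[Theorem 1.1]{BDW}.
\end{fact}

\section{Ex post efficiency}

\paragraph{The uniform assignment}
The uniform matrix has no zero entries, so a reduction cannot forbid any
agent--object pair. Moreover, one good assignment does not make a
yes-instance. We need a lottery that uses \emph{all} pairs equally often. We
therefore first construct a covering problem whose yes-instances have evenly
distributed solutions.

The starting point is a combination of known ideas. Permuting colours to
obtain uniformly distributed labels is used by Feige, Halld\'orsson, Kortsarz
and Srinivasan~\cite{FHKS} (see also~\cite{CKN}), and the smoothing step
follows Khot~\cite{Khot}.

\begin{lemma}\label{lem:game}
Fix $\delta>0$. Call a game \emph{smooth} if, for all $v\in V$ and distinct
$b,b'\in\Sigma$, at most a $\delta$ fraction of the neighbours $u$ of $v$ have
$\pi_{vu}(b)=\pi_{vu}(b')$. For smooth games whose degrees and alphabet sizes
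depend only on $\delta$, it is NP-hard to distinguish the following cases.
\begin{description}
\item[Yes:] There is a random labelling that always satisfies all edges and in
which the label of each $v\in V$ is uniform on $\Sigma$.
\item[No:] The value is at most $\delta$.
\end{description}
\end{lemma}
\begin{proof}
Take a graph from Fact~\ref{fact:col} and form a game on its edge--vertex
incidence graph. An edge is labelled by one of the six proper colourings of
its two ends, a vertex is labelled by a colour, and the maps are restrictions.
A proper colouring, composed with a uniformly random permutation of the
colours, gives the yes property. In the no case the value is at most
$1-\gamma/2$. By Fact~\ref{fact:raz}, a product with a constant number of
factors has value at most $\delta$. It keeps the yes property, because we may
use independent labellings in the coordinates. Denote its sides and alphabets
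by $V_0,U_0,\Sigma_0,\Gamma_0$.

Let $J=\lceil1/\delta\rceil$, $V=V_0^J$ and $\Sigma=\Sigma_0^J$. The
neighbours of a tuple in $V$ are the tuples obtained by replacing one entry by
a neighbour of that entry in $U_0$. The corresponding map projects the label
in that position and keeps the other labels. This game is biregular, and
independent labellings again give the yes property. Two labels that differ in
position $r$ can have the same image only if position $r$ is replaced, so the
game is smooth. Finally, group the edges by the replaced position and the
entries in all other positions. Each group is a copy of the previous graph,
and the labels in the replaced position form a labelling of the previous game.
So in the no case at most a $\delta$ fraction of each group is satisfied.
\end{proof}

The next reduction is in the tradition of the set cover reductions
of~\cite{LY,Feige,FHKS}. Our additional requirement is that the sets come
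grouped into explicitly given partitions of the ground set. Any one of these
partitions is a small cover, so the no case has to limit the number of sets
taken from each.

\begin{lemma}\label{lem:cover}
Fix an integer $C\ge1$ and a power of two $q\ge2$, and let $\eta=4^{-4C}/2$.
Given a set $X$ and $m$ partitions $\Pi_1,\dots,\Pi_m$ of $X$, each into $m$
nonempty parts of equal size, it is NP-hard to distinguish the following
cases.
\begin{description}
\item[Yes:] There is a random tuple $(A_1,\dots,A_m)$ that always partitions
$X$ and in which each $A_j$ is uniform on $\Pi_j$.
\item[No:] Whenever $F_j\subseteq\Pi_j$ satisfy $|F_j|\le q/2$ for all $j$ and
$\sum_j|F_j|\le Cm$, at least $\eta|X|$ points lie in no member of any $F_j$.
\end{description}
\end{lemma}
\begin{proof}
Put $d=4Cq$ and $\delta=1/(4q^2d^2)$, and take a game from
Lemma~\ref{lem:game}. Identify $V$ and $\Sigma$ with cyclic groups in an
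arbitrary way.

A \emph{star} is a tuple $e=(u,(v_i)_{i\in\Z_q})$ in which $u\in U$ and each
$v_i$ is a neighbour of $u$; repetitions are allowed. In a uniformly random
star, each $v_iu$ is a uniform edge, each $v_i$ is uniform on $V$, and the
$v_i$ are independent given $u$.

Let $Z$ be an indexed family of functions $z\colon V\times\Gamma\to\Z_q$ such
that the values of a uniformly random member at any $d$ or fewer distinct
arguments are independent and uniform. The standard construction has
polynomial size: embed $V\times\Gamma$ in the smallest field of characteristic
two with at least $\max(q,|V||\Gamma|)$ elements, take all polynomials of
degree less than $d$, and compose them with a fixed map onto $\Z_q$ whose
fibres have equal size.

Let $X$ be the set of all triples $(y,e,z)$ with $y\in\Sigma$, $e$ a star and
$z\in Z$. The partitions are indexed by
$j=(i,c,w)\in\Z_q\times\Sigma\times V$, so $m=q|\Sigma||V|$. The parts of each
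partition are named by the $m$ triples in $\Sigma\times V\times\Z_q$. In
$\Pi_{(i,c,w)}$, the point $(y,e,z)$ lies in the part named
\begin{equation}\label{eq:part}
\bigl(\,y,\ v_i,\ z(v_i-w,\ \pi_{v_iu}(y-c))\,\bigr).
\end{equation}
For a uniformly random point this triple is uniform, so the parts have equal
size. The construction takes polynomial time.

\medskip\noindent\emph{Yes case.}
Draw independently a labelling $\lambda$ as in Lemma~\ref{lem:game}, a uniform
$t\in V$ and a uniform $\sigma\in\Z_q$. From $\Pi_{(i,c,w)}$ select the part
\[
\bigl(\,c+\lambda(w+t),\ w+t,\ \sigma+i\,\bigr).
\]
This part is uniformly distributed. By~\eqref{eq:part}, it contains $(y,e,z)$
exactly when
\[
w=v_i-t,\qquad c=y-\lambda(v_i),\qquad z(t,\lambda(u))=\sigma+i,
\]
where we used $\pi_{v_iu}(\lambda(v_i))=\lambda(u)$. The last equation
determines $i$, and the other two then determine $w$ and $c$. So every point
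is covered exactly once.

\medskip\noindent\emph{No case.}
Let the $F_j$ be as in the statement. For
$(y,i,v)\in\Sigma\times\Z_q\times V$, define
\[
L(y,i,v)=\{(t,b,s)\in V\times\Sigma\times\Z_q:
\text{part }(y,v,s)\text{ belongs to }F_{(i,\,y-b,\,v-t)}\}.
\]
There are $m$ such lists, and their total size is $\sum_j|F_j|\le Cm$.
By~\eqref{eq:part}, the point $(y,e,z)$ is covered if and only if
\begin{equation}\label{eq:covered}
z(t,\pi_{v_iu}(b))=s\quad\text{for some $i$ and some }(t,b,s)\in L(y,i,v_i).
\end{equation}

Call a pair $(y,e)$ \emph{overloaded} if $\sum_i|L(y,i,v_i)|>d$. This sum has
mean at most $Cq=d/4$, so at most a quarter of the pairs are overloaded.

If $|L(y,i,v)|\le d$, let $B(y,i,v)$ be the set of labels $b$ that occur in
$L(y,i,v)$; otherwise let $B(y,i,v)=\emptyset$. Say that $(y,e)$ has a
\emph{clash at $(i,i')$} if there are $b\in B(y,i,v_i)$ and
$b'\in B(y,i',v_{i'})$ with $(i,b)\ne(i',b')$ and
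$\pi_{v_iu}(b)=\pi_{v_{i'}u}(b')$.

\begin{claim}\label{cl:clash}
For fixed $y,i,i'$, a uniformly random star gives a clash at $(i,i')$ with
probability at most $d^2\delta$.
\end{claim}
\begin{proof}
If $i=i'$, condition on $v_i$. Then $u$ is a uniform neighbour of $v_i$, and
smoothness applies to each of the at most $d^2$ pairs of labels.

If $i\ne i'$, define a random labelling as follows, with all choices uniform
and independent. Label $v\in V$ by a member of $B(y,i,v)$. To label $u\in U$,
pick a neighbour $v'$ and a member $b'$ of $B(y,i',v')$, and use
$\pi_{v'u}(b')$. Use an arbitrary label when the relevant set is empty. For a
uniform edge $vu$, the triple $(u,v,v')$ is distributed as $(u,v_i,v_{i'})$.
Hence the expected fraction of satisfied edges is at least $d^{-2}$ times the
probability of a clash. This fraction is at most $\delta$.
\end{proof}

By Claim~\ref{cl:clash}, at most a $q^2d^2\delta=1/4$ fraction of the pairs
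$(y,e)$ have any clash. So at least half of the pairs have no clash and are
not overloaded. Fix such a pair. For $(t,a)\in V\times\Gamma$, let
\[
S_{t,a}=\{s: (t,b,s)\in L(y,i,v_i)\text{ and }\pi_{v_iu}(b)=a
\text{ for some }i,b\}.
\]
As there is no overload, $\sum_{t,a}|S_{t,a}|\le d$, and $B(y,i,v_i)$ contains
all labels of $L(y,i,v_i)$. As there is no clash, all members of $S_{t,a}$
come from a single pair $(i,b)$, and thus from the single family
$F_{(i,\,y-b,\,v_i-t)}$. Therefore $|S_{t,a}|\le q/2$.

By~\eqref{eq:covered}, the point $(y,e,z)$ is uncovered exactly when
$z(t,a)\notin S_{t,a}$ for all $(t,a)$. At most $d$ of these sets are
nonempty. Since $1-x\ge4^{-x}$ on $[0,1/2]$, the probability of this event
over $z$ is
\[
\prod_{t,a}\Bigl(1-\frac{|S_{t,a}|}{q}\Bigr)\ \ge\ 4^{-d/q}\ =\ 2\eta .
\]
So at least an $\eta$ fraction of $X$ is uncovered.
\end{proof}

It is important that $\eta$ does not depend on $q$. This allows us to choose
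$q$ much larger than $1/\eta$ in the proof of the main theorem.

\begin{theorem}\label{th:gap}
For every fixed integer $C\ge1$, it is NP-hard to distinguish the following
two kinds of preference profiles.
\begin{enumerate}
\item The uniform assignment is ex post efficient.
\item Every decomposition of the uniform assignment puts total weight less
than $1/C$ on Pareto optimal assignments, and every ex post efficient
assignment has an entry larger than $C/n$.
\end{enumerate}
In particular, testing ex post efficiency of the uniform assignment is
NP-complete.
\end{theorem}
\begin{proof}
Let $\eta=4^{-4C}/2$, choose a power of two $q>(2C+1)/\eta$, and take an
instance from Lemma~\ref{lem:cover}. Create $qm$ agents for each point of $X$,
so that $n=qm|X|\ge qm^2$. An agent \emph{belongs} to a part if her point
does. Exactly $n/m$ agents belong to each part.

The objects form blocks $O_1,\dots,O_m$, each of size $n/m$. Block $O_j$
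contains a \emph{flag} $f_{j,A}$ for each $A\in\Pi_j$, and its other objects
are \emph{plain}. An agent who belongs to $A\in\Pi_j$ ranks $O_j$ as
\[
f_{j,A},\quad\text{the plain objects of }O_j,\quad
\text{the other flags of }O_j,
\]
with the last two groups in a fixed order.

\begin{claim}
In the yes case, the uniform assignment is ex post efficient.
\end{claim}
\begin{proof}
Draw $(A_1,\dots,A_m)$ and give $O_j$ to the agents of $A_j$ by a uniformly
random bijection. The result is an assignment because the $A_j$ partition $X$.
It is Pareto optimal by Lemma~\ref{lem:blocks}. A given agent receives a given
object with probability $(1/m)(m/n)=1/n$.
\end{proof}

For a random assignment $p$, define
\[
\Phi(p)=\sum_{j=1}^m\ \sum_{A\in\Pi_j}\ \sum_{i\text{ belongs to }A}
p(i)(f_{j,A}).
\]
This is a sum of $nm$ entries, so the uniform assignment has $\Phi=m$.

\begin{claim}\label{cl:phi}
In the no case, $\Phi(M)>Cm$ for every Pareto optimal assignment $M$.
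\end{claim}
\begin{proof}
Let $F_j$ be the set of parts $A\in\Pi_j$ such that $f_{j,A}$ is held by an
agent of $A$. Then $\Phi(M)=\sum_j|F_j|$. If an agent of $A\in\Pi_j$ holds a
plain object of $O_j$, then $A\in F_j$. Indeed, otherwise she and the holder
of $f_{j,A}$ would both gain by swapping.

Suppose that $\Phi(M)\le Cm$, and call $j$ \emph{heavy} if $|F_j|>q/2$. At
most $2Cm/q$ indices are heavy, and their blocks contain at most $2Cn/q$
objects. Apply the no property of Lemma~\ref{lem:cover} after replacing each
heavy $F_j$ by $\emptyset$. It gives at least $\eta n$ agents who belong to no
part in any non-heavy $F_j$. By the previous paragraph, each of them holds a
flag or an object of a heavy block. There are $m^2\le n/q$ flags, so
$\eta n\le(2C+1)n/q$. This contradicts the choice of $q$.
\end{proof}

In the no case, suppose that a decomposition of the uniform assignment has
weight $\alpha>0$ on Pareto optimal assignments. Since $\Phi$ is linear and
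nonnegative, Claim~\ref{cl:phi} gives $m>\alpha Cm$, that is, $\alpha<1/C$.
Likewise, every ex post efficient $p$ has $\Phi(p)>Cm$, so one of the $nm$
entries in the sum exceeds $C/n$. Membership in NP is Fact~\ref{fact:np}.
\end{proof}

\begin{corollary}\label{cor:approx}
Unless $\mathrm{P}=\mathrm{NP}$, neither of the following can be approximated
within a constant factor in polynomial time:
\begin{enumerate}
\item the maximum probability of a Pareto optimal outcome over all
decompositions of the uniform assignment;
\item the minimum of $\max_{i,o}p(i)(o)$ over all ex post efficient $p$.
\end{enumerate}
\end{corollary}
\begin{proof}
The two quantities are $1$ and $1/n$ in the first case of
Theorem~\ref{th:gap}. In the second case they are less than $1/C$ and more
than $C/n$, respectively.
\end{proof}

\paragraph{Agent types}
If no gap is required, there is an elementary reduction that yields
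single-peaked profiles and controls the number of types.

\begin{theorem}\label{th:sp}
For single-peaked profiles, testing ex post efficiency of the uniform
assignment is NP-complete, and W[1]-hard with the number $k$ of types as
parameter. Under ETH, it cannot be done in time $n^{o(k)}$.
\end{theorem}
\begin{proof}
Take a \textsc{Bin Packing} instance with $k\ge2$ bins of capacity $B$. We may
assume that the total size is at most $kB$. By adding items of size one, we
may then assume that the sizes $s_1,\dots,s_m$ sum to exactly $kB$. Let
$K=mk$. Create $KB$ agents of each type $g\in\{0,\dots,k-1\}$, so that
$n=kKB\le k^3B^2$.

There are blocks $O_1,\dots,O_m$ with $|O_j|=Ks_j$. Block $O_j$ consists of
left objects $l_{j,1},\dots,l_{j,k-1}$ and a nonempty sequence $R_j$ of
$Ks_j-(k-1)$ right objects. Type $g$ ranks it as
\[
l_{j,1},\dots,l_{j,g},\ R_j,\ l_{j,g+1},\dots,l_{j,k-1}.
\]
All rankings interleave the same left and right sequences, so the profile is
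single-peaked.

Suppose that a packing puts item $j$ in bin $\beta(j)\in\Z_k$. Then every bin
is full. Draw $\sigma\in\Z_k$ uniformly. For each $g$, give the $KB$ objects
of the blocks with $\beta(j)+\sigma=g$ to the agents of type $g$ by a
uniformly random bijection. The outcome is Pareto optimal by
Lemma~\ref{lem:blocks}, and each agent--object pair has probability
$1/(kKB)=1/n$.

Conversely, suppose that the uniform assignment is ex post efficient, and fix
a serial dictatorship as in Lemma~\ref{lem:rank}. Let an agent of type $g$
take an object of $R_j$ other than the last one. The set $S$ of objects taken
so far is her top set ending at this object. It contains a nonempty proper
part of $R_j$ and exactly $g$ left objects of $O_j$. No other type has such a
top set. Since $S$ is also a top set of the next agent, that agent has type
$g$ and takes the next object of $R_j$. By induction, all of $R_j$ goes to one
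type $\beta(j)$. For each $g$ we obtain
\[
K\sum_{j:\beta(j)=g}s_j\ \le\ KB+m(k-1)\ <\ K(B+1).
\]
The sizes are integers, so $\beta$ is a packing.

The first two statements follow from Facts~\ref{fact:np} and~\ref{fact:bin}.
For the third, let $h$ be the original number of items; we may assume that
$k\le h$. If $k\le B^2$, then $n\le B^8$, so time $n^{o(k)}$ is $B^{o(k)}$. If
$k>B^2$, there are at most $B<\sqrt h$ feasible item sizes, and dynamic
programming over the numbers of packed items of each size takes time
$(h+1)^{O(B)}=2^{o(h)}$. Thus a test running in time $n^{o(k)}$ would
contradict Fact~\ref{fact:bin}.
\end{proof}

The lower bound is attained for all assignments that satisfy equal treatment.
The states in the next proof are essentially those used by Aziz and
Mestre~\cite{AM} to compute the probabilities of random serial dictatorship.
We use them as the nodes of a flow network.

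\begin{theorem}\label{th:lp}
If there are $k$ types and $p$ satisfies equal treatment, ex post efficiency
of $p$ can be tested in time $n^{O(k)}$ times a polynomial in the input size.
\end{theorem}
\begin{proof}
Let type $g$ have $n_g$ agents, with common row $p_g$. A node is a pair
$(S,c)$, where $S$ is a union of one top set of each type and $c$ is an
integer vector with $0\le c_g\le n_g$ and $\sum_gc_g=|S|$. There are at most
$(n+1)^{2k}$ nodes. Whenever $c_g<n_g$, let $o$ be the best object of type $g$
outside $S$. Add an arc labelled $(g,o)$ that adds $o$ to $S$ and increases
$c_g$ by one. Its head is a node, because $S\cup\{o\}$ is the union of $S$
with the top set of type $g$ ending at $o$. The network is acyclic. Its paths
from $(\emptyset,0)$ to $(O,(n_g)_g)$ are exactly the serial dictatorships,
with only the type of each agent recorded.

We claim that $p$ is ex post efficient if and only if there is a nonnegative
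unit flow between these two nodes that carries a total of $n_gp_g(o)$ on the
arcs labelled $(g,o)$, for all $g$ and $o$. A decomposition into Pareto
optimal assignments gives such a flow by Fact~\ref{fact:po}. Conversely,
decompose the flow into paths and draw a path according to its weight. Fill
the turns of each type with its agents in uniformly random order. The outcome
is Pareto optimal, and an agent of type $g$ gets $o$ with probability
$p_g(o)$. The existence of the flow is a linear program of size $n^{O(k)}$.
\end{proof}

Equal treatment cannot be dropped from Theorem~\ref{th:lp} unless
$\mathrm{P}=\mathrm{NP}$. With one type every deterministic assignment is
Pareto optimal, but two types already give the largest possible gap.

\begin{theorem}\label{th:two}
Consider single-peaked profiles with two types, and random assignments $p$
with all entries in $\{0,1/3\}$. It is NP-hard to distinguish the case that
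$p$ is the average of three Pareto optimal assignments from the case that no
Pareto optimal assignment is consistent with $p$. In particular, testing ex
post efficiency is NP-complete for two types.
\end{theorem}
\begin{proof}
It is NP-complete to decide whether a cubic graph has a proper edge colouring
with colours in $\Z_3$~\cite{Holyer}. For each edge $e=uv$ and colour $c$,
create a block $O_{e,c}$ of three objects, ranked by the two types as
\begin{align*}
\text{I}:&\quad b_{u,e,c},\ b_{v,e,c},\ a_{e,c}\\
\text{II}:&\quad a_{e,c},\ b_{u,e,c},\ b_{v,e,c}.
\end{align*}
The blocks are ordered arbitrarily. Taking the $a$'s as left objects and the
$b$'s as right objects shows that the profile is single-peaked.

Partition the objects in a second way, into the \emph{triples}
\[
T_e=\{a_{e,c}:c\in\Z_3\},\qquad T_{u,c}=\{b_{u,e,c}:e\ni u\}.
\]
Each triple has three agents of its own, one of type I and two of type II. In
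$p$, each of them gets each object of the triple with probability $1/3$.

Let $\chi$ be a proper edge colouring. Give every object of $O_{e,c}$ the
\emph{offset} $c-\chi(e)\in\Z_3$. Each triple then contains one object of each
offset. For $\sigma\in\Z_3$, let $M_\sigma$ give, in each triple, the object
of offset $\sigma$ to the type I agent and those of offsets $\sigma+1$ and
$\sigma+2$ to the first and second type II agents. Then $p=(M_0+M_1+M_2)/3$.
In $M_\sigma$ each block is held by a single type, so $M_\sigma$ is Pareto
optimal by Lemma~\ref{lem:blocks}.

Conversely, let $M$ be Pareto optimal and consistent with $p$. Define
$\chi(e)$ so that the type I agent of $T_e$ holds $a_{e,\chi(e)}$. For each
end $u$ of $e$, the holder of $b_{u,e,\chi(e)}$ has type I, since otherwise
the two holders would gain by swapping. Only one object of $T_{u,c}$ is held
by type I. Hence at most one edge at $u$ has colour $c$, and $\chi$ is proper.
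\end{proof}

\section{Robust ex post efficiency}

By Fact~\ref{fact:np}, robust ex post efficiency fails exactly when some
consistent assignment has a trading cycle. We let the consistent assignments
encode the values of some variables, and arrange that a trading cycle closes
only if these values satisfy a given list of inequalities.

\begin{theorem}\label{th:robust}
Testing robust ex post efficiency is coNP-complete. It is coW[1]-hard with the
number of types as parameter.
\end{theorem}
\begin{proof}
Membership in coNP is Fact~\ref{fact:np}. Deciding whether a graph has a
clique of size $\kappa$ is NP-complete~\cite{GJ} and W[1]-hard with parameter
$\kappa$~\cite{DF}. Assume that $\kappa\ge2$, that the graph has an edge, and
that its vertices are integers.

Introduce variables $X_\alpha$, for $1\le\alpha\le\kappa$, ranging over the
vertices, and variables $X_{\alpha\beta}$, for $\alpha<\beta$, ranging over
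ordered pairs of adjacent vertices. A clique exists if and only if the
equations $X_{\alpha\beta}=(X_\alpha,X_\beta)$ have a common solution. Write
each coordinate of each equation as two inequalities. With
$L=2\kappa(\kappa-1)$, we obtain a system
\begin{equation}\label{eq:system}
f_{\ell+1}\le f_\ell\qquad(\ell=1,3,\dots,2L-1),
\end{equation}
where each of $f_1,\dots,f_{2L}$ is an integer-valued function of a single
variable. We call $\ell$ a \emph{layer} of the variable on which $f_\ell$
depends, and we read layers modulo $2L$.

For a variable $X$ with layers $\ell_1,\dots,\ell_h$, create an agent $s_X$
and an object $w_X$. For each value $x$ of $X$, join them by a path
\[
s_X,\ \ w^x_{\ell_1},a^x_{\ell_1},o^x_{\ell_1},d^x_{\ell_1},\ \ \dots,\ \
w^x_{\ell_h},a^x_{\ell_h},o^x_{\ell_h},d^x_{\ell_h},\ \ w_X ,
\]
where the $a$'s and $d$'s are new agents and the internal $w$'s and $o$'s are
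new objects. This bipartite graph has exactly one perfect matching for each
value $x$, determined by the partner of $s_X$. In it, $o^x_\ell$ goes to
$a^x_\ell$ and $o^{x'}_\ell$ goes to $d^{x'}_\ell$, for all layers $\ell$ of
$X$ and all $x'\ne x$. We then call $a^x_\ell$ the \emph{active} agent of
layer $\ell$. On the agents and objects of each variable, let $p$ be the
average of these perfect matchings. The assignments consistent with $p$ thus
correspond exactly to the choices of one value for each variable.

Let $W$ be the list of all $w$-objects in a fixed order. Give $o^x_\ell$ the
\emph{score} $f_\ell(x)$, and let $Q_\ell$ list the objects $o^x_\ell$ by
increasing score, with ties broken in a fixed way. For odd $\ell$, let
$Q'_\ell$ be the merge of $Q_\ell$ and $Q_{\ell+1}$ by increasing score, with
objects of $Q_{\ell+1}$ first in case of ties. The rankings are
\begin{align*}
d^x_\ell:&\quad W,\ Q_\ell,\ \text{others}\\
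a^x_\ell\ (\ell\text{ odd}):&\quad W,\ Q'_\ell,\ \text{others}\\
a^x_\ell\ (\ell\text{ even}):&\quad W,\ Q_{\ell+1},\ Q_\ell,\ \text{others}\\
s_X:&\quad W,\ \text{others},
\end{align*}
where the other objects follow a fixed order. There are at most
$4L+1=O(\kappa^2)$ types.

Fix a consistent assignment. If its values satisfy~\eqref{eq:system}, the
active agents of layers $1,\dots,2L$ form a trading cycle.

Conversely, consider any trading cycle. A holder of an object of $W$ prefers
only earlier objects of $W$, so the cycle contains no such agent. Each step of
the cycle therefore either moves to an earlier object of the same list
$Q_\ell$, or moves from the active agent of layer $\ell$ to an object of
$Q_{\ell+1}$. Steps of the first kind alone cannot form a cycle. So the cycle
goes round all layers and leaves each at its active agent. For odd $\ell$, it
enters $Q_{\ell+1}$ at an object of score at most $f_\ell$. The score does not
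increase from there to the active agent of layer $\ell+1$, whose object has
score $f_{\ell+1}$. Hence~\eqref{eq:system} holds.

By Facts~\ref{fact:po} and~\ref{fact:np}, $p$ is robust ex post efficient if
and only if the graph has no clique of size $\kappa$.
\end{proof}

\section{Conclusions}

Testing ex post efficiency remains NP-complete if the matrix is uniform, and
also if there are only two agent types. It becomes polynomial when the two
restrictions are combined, and more generally for any fixed number of equally
treated types. For the uniform assignment, even a constant-factor
approximation of the best probability of Pareto optimality is NP-hard. Robust
ex post efficiency is coNP-complete, unlike robust ex post
stability~\cite{ABCP}.

Two questions remain. The profiles in Theorem~\ref{th:gap} are not
single-peaked, and we do not know whether the quantities in
Corollary~\ref{cor:approx} have constant-factor approximations on that domain.
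For general profiles, it is open how the best approximation ratio achievable
in polynomial time grows with $n$.

\end{document}
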